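\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\PP{\mathbb{P}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\bz{\mathbf{z}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

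\title[Extrapolation of compactness without reverse H\"older]{Extrapolation for multilinear compact operators without the reverse H\"older inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study between which weighted spaces the compactness of a multilinear operator can be extrapolated. The weights belong to the classes $A_{\vec p,\vec r}$ over a general Muckenhoupt basis, and the exponents may lie on the boundary of their range. The reverse H\"older inequality, on which the theorem of Cao, Olivo and Yabuta rests, is replaced by an $\eps$--$\delta$ condition on the two tuples of weights, which we call contiguity. For cubes and rectangles it is necessary and sufficient on the whole closed range. In the open range it is necessary and sufficient for linear operators over every Muckenhoupt basis, and for multilinear operators if the basis has an engulfing property or the starting space is unweighted. A bilinear example shows that some such proviso is needed. As a consequence, the theorem of Cao, Olivo and Yabuta holds over a Muckenhoupt basis exactly when all its $A_\infty$ weights are uniformly integrable. Applications are given to boundary exponents, martingale weights, non-doubling measures and B\'ekoll\'e--Bonami weights.
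\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rubio de Francia \cite{RdF} proved that an operator which is bounded on $L^q(u)$ for one $q\in[1,\infty)$ and every $u\in A_q$ is bounded on $L^p(w)$ for every $p\in(1,\infty)$ and every $w\in A_p$. The geometry of cubes plays no part in this theorem, which holds over every Muckenhoupt basis \cite{Jaw,CMP}. Its extension to the multilinear classes $A_{\vec p,\vec r}$ is due to Li, Martell and Ombrosi \cite{LMO} and to Nieraeth \cite{Nie}.

Hyt\"onen and Lappas \cite{HL} found that compactness extrapolates as well, and that a single weight suffices to start from. The multilinear theorem was obtained by Cao, Olivo and Yabuta \cite{COY}; see also \cite{HL2}. To recall it, fix $\vec r\in[1,\infty)^{m+1}$ and $0\le\gamma\le 1/r_{m+1}'$. For $\vec p\in[1,\infty)^m$ put $\frac1p=\sum_{j=1}^m\frac1{p_j}$ and $\frac1{p_*}=\frac1p-\gamma$, and let
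\[
a_j=\frac1{r_j}-\frac1{p_j}\quad(1\le j\le m),\qquad a_{m+1}=\frac1p-\frac1{r'_{m+1}}.
\]
We call $\vec p$ \emph{admissible} if $1/p_*>0$ and all $a_j\ge0$. We write $\vec r\prec\vec p$ if all $a_j>0$. For $\vec w=(w_1,\dots,w_m)$ we write $w=w_1\cdots w_m$.

\smallskip
\noindent\textbf{Theorem A} (\cite[Theorem 1.1]{COY})\textbf{.} \emph{Let $\vec p,\vec q$ be admissible and $\vec r\prec\vec p$. On $\R^n$, let an $m$-linear operator $T:\prod_jL^{q_j}(u_j^{q_j})\to L^{q_*}(u^{q_*})$ be bounded for all $\vec u\in A_{\vec q,\vec r}$ and compact for one $\vec u\in A_{\vec q,\vec r}$. Then $T:\prod_jL^{p_j}(w_j^{p_j})\to L^{p_*}(w^{p_*})$ is compact for all $\vec w\in A_{\vec p,\vec r}$.}
\smallskip

Later work has treated Banach function spaces \cite{LN}, variable exponents \cite{KL}, mixed norms with infinite exponents \cite{CDLSY}, spaces of homogeneous type \cite{CIRXY} and essential norms \cite{Mar}. The basic plan has not changed. One writes the target as an interpolation space between a space where $T$ is compact and a space where it is bounded, and one finds the latter by a reverse H\"older inequality or a similar self-improvement.

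This plan leaves two things out. The first is the boundary of the range of exponents, which Theorem A allows for $\vec q$ but not for $\vec p$. (Weak-type boundary results for bilinear Calder\'on--Zygmund operators are in \cite{CLSY}.) The second is every basis whose weights do not self-improve. Martingale weights \cite{BL} and B\'ekoll\'e--Bonami weights are of this kind. For Bergman spaces, Stockdale and Wagner \cite{SW} and Duan, Hong, Wang and Wang \cite{DHWW} take the reverse H\"older inequality as an additional hypothesis. Our aim is to find the condition that really governs the extrapolation in both situations.

Let $(X,\mu)$ be a non-atomic $\sigma$-finite measure space. A \emph{basis} $\B$ is a countable cover of $X$ by measurable sets of finite positive measure. The maximal operator $M$ and the classes $A_s$ are defined as usual with $\B$ in place of cubes, and $A_\infty=\bigcup_sA_s$. We call $\B$ a \emph{Muckenhoupt basis} if $M$ is bounded on $L^s(\sigma)$ for all $1<s<\infty$ and all $\sigma\in A_s$.

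The sum $\kappa:=\sum_{j=1}^{m+1}a_j=\sum_{j=1}^{m+1}1/r_j-1$ does not depend on $\vec p$. We assume $\kappa>0$, since otherwise Theorem A is void. Given weights $\vec w$, put
\[
\omega_j=w_j^{-1}\quad(j\le m),\qquad \omega_{m+1}=w,\qquad N_j(E)=\|\omega_j\one_E\|_{L^{1/a_j}(\mu)},
\]
with $1/0=\infty$. Thus $\omega_1\cdots\omega_{m+1}=1$. The class $A_{\vec p,\vec r}$ is defined by
\begin{equation}\label{eq:char}
[\bw]:=\sup_{B\in\B}\mu(B)^{-\kappa}\prod_{j=1}^{m+1}N_j(B)<\infty,\qquad\bw=(\vec p,\vec w).
\end{equation}
A pair $\bw=(\vec p,\vec w)$ with $\vec p$ admissible and $\vec w\in A_{\vec p,\vec r}$ is called a \emph{point}. We write $a_j^\bw,\omega_j^\bw,N_j^\bw$ when the point has to be named.

Operators are $m$-linear maps from $\D^m$ to measurable functions, where $\D$ consists of the bounded functions supported on sets of finite measure. We denote by $\|T\|_\bw$ the norm of $T$ from $\prod_j(\D\cap L^{p_j}(w_j^{p_j}))$ to $L^{p_*}(w^{p_*})$. We say that $T$ is \emph{bounded at $\bw$} if this norm is finite, and \emph{compact at $\bw$} if, in addition, its continuous extension is compact. Finally, \emph{compactness extrapolates from $\bv=(\vec q,\vec v)$ to $\bw$} if every operator that is bounded at all points with exponent $\vec q$ and compact at $\bv$ is compact at $\bw$. No control of the norms by the characteristic \eqref{eq:char} is assumed.

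\begin{definition}
For measurable $E$ and $B\in\B$, let $\rho_j^\bw(E,B)=N_j^\bw(E\cap B)/N_j^\bw(B)$. We say that $\bw$ is \emph{contiguous} to $\bv$, and write $\bw\ll\bv$, if for every $\eps>0$ there is $\delta>0$ such that
\[
\rho_j^\bv(E,B)\le\delta\ \Longrightarrow\ \rho_j^\bw(E,B)\le\eps\qquad\text{for all $E$, $B$ and $1\le j\le m+1$}.
\]
An index $j$ is \emph{regular} for $\bw$ if $\rho_j^\bw(E,B)\to0$ uniformly as $\mu(E\cap B)/\mu(B)\to0$.
\end{definition}

The name is borrowed from Le Cam's contiguity of sequences of probability measures. If $a_j>0$ and $\sigma_j:=\omega_j^{1/a_j}$, then $\rho_j(E,B)=(\sigma_j(E\cap B)/\sigma_j(B))^{a_j}$. Regularity of $j$ is then Muckenhoupt's $\eps$--$\delta$ condition \cite{Muc} for $\sigma_j$, and we say that $\sigma_j$ is \emph{uniformly integrable}. For general bases this is weaker than the reverse H\"older inequality and does not follow from $\sigma_j\in A_\infty$; see \cite{DMO} and Section \ref{sec:app}.

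Two properties of bases will appear. As in Karagulyan's ball-bases \cite{Kar}, we call $\B$ \emph{engulfing} if there is a constant $D$ such that:
\begin{itemize}
\item[(E1)] for each $B\in\B$ there is $B^*\in\B$ with $\mu(B^*)\le D\mu(B)$ which contains every $B'\in\B$ that meets $B$ and has $\mu(B')\le\mu(B)$;
\item[(E2)] any two members of $\B$ are contained in a third.
\end{itemize}
We call $\B$ \emph{divisible} if there is $c>0$ such that each $B\in\B$ is covered, up to a null set, by members $B'\subset B$ with $c\mu(B)\le\mu(B')\le(1-c)\mu(B)$.

\begin{theorem}\label{thm:main}
Let $\B$ be a Muckenhoupt basis, and let $\bv=(\vec q,\vec v)$ and $\bw=(\vec p,\vec w)$ be points.
\begin{enumerate}
\item[(a)] If $\bw\ll\bv$, then compactness extrapolates from $\bv$ to $\bw$, provided that at least one of the following holds:
\begin{itemize}
\item[(H1)] $m=1$;
\item[(H2)] $\B$ is engulfing;
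\item[(H3)] some index is regular for $\bv$ or for $\bw$.
\end{itemize}
\item[(b)] Let $\vec r\prec\vec p$, or let $\B$ be divisible. If $\bw\not\ll\bv$, there is an operator that is bounded at every point, compact at $\bv$, and not compact at $\bw$.
\end{enumerate}
\end{theorem}

For instance, take $m=1$, $\vec r=(1,1)$, any Muckenhoupt basis and $1<p,q<\infty$. Compactness extrapolates from $L^q(v)$, $v\in A_q$, to $L^p(w)$, $w\in A_p$, if and only if $w(E)/w(B)\to0$ uniformly as $v(E)/v(B)\to0$ for $E\subset B\in\B$, and the same holds for $w^{1-p'}$ and $v^{1-q'}$.

In the setting of Theorem A we obtain a complete answer on the closed range.

\begin{corollary}\label{cor:cubes}
Let $\B$ consist of the cubes, or of the axis-parallel rectangles, in $\R^n$. Compactness extrapolates from $\bv$ to $\bw$ if and only if, for every $j$ with $a_j^\bw=0$, we have $a_j^\bv=0$ and for every $\eps>0$ there is $\delta>0$ such that
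\begin{equation}\label{eq:bdry}
\omega_j^\bv(x)\le\delta\esssup_B\omega_j^\bv\ \Longrightarrow\ \omega_j^\bw(x)\le\eps\esssup_B\omega_j^\bw\qquad\text{for all $B$ and a.e.\ $x\in B$}.
\end{equation}
\end{corollary}

If $\vec r\prec\vec p$ there is no such $j$, and this is Theorem A. If $\vec v=(1,\dots,1)$, then \eqref{eq:bdry} holds trivially. The next corollary tells us over which bases Theorem A remains true.

\begin{corollary}\label{cor:bases}
Let $\B$ be a Muckenhoupt basis and let $\bw=(\vec p,\vec w)$ be a point with $\vec r\prec\vec p$. The following are equivalent:
\begin{enumerate}
\item[(i)] compactness extrapolates to $\bw$ from every point;
\item[(ii)] compactness extrapolates to $\bw$ from the unweighted point with exponent $\vec p$;
\item[(iii)] $\sigma_1,\dots,\sigma_{m+1}$ are uniformly integrable.
\end{enumerate}
Moreover, \textup{(i)} holds for all $\vec w\in A_{\vec p,\vec r}$ if and only if every $A_\infty$ weight is uniformly integrable.
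\end{corollary}

One would like to drop (H1)--(H3) from Theorem \ref{thm:main}. This is not possible.

\begin{theorem}\label{thm:example}
Let $m=2$, $\vec r=(1,1,1)$ and $\vec p=\vec q=(3,3)$. There are a Muckenhoupt basis, points $\bw\ll\bv$ with this exponent, and an operator $T$ with $\|T\|_\bu\lesssim[\bu]^2$ at all points $\bu$ with this exponent, such that $T$ is compact at $\bv$ and not compact at $\bw$.
\end{theorem}

If compactness is assumed for all weights, no condition on the Muckenhoupt basis is needed.

\begin{theorem}\label{thm:all}
Let $\B$ be a Muckenhoupt basis and let $\vec p,\vec q$ be admissible with $\vec r\prec\vec p$. An operator that is compact at every point with exponent $\vec q$ is compact at every point with exponent $\vec p$.
\end{theorem}

We do not treat infinite exponents or weak-type targets. Nor do we know the exact condition for boundary exponents over bases that are not divisible, or for $m\ge2$ when (H2) and (H3) both fail; see Remark \ref{rem:local} for the latter case.

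Let us describe the proof of Theorem \ref{thm:main}(a). Without self-improvement, the segment from $\bv$ to $\bw$ need not extend beyond $\bw$, so we must pass to its end point. A Jones factorization reduces matters to $\vec p=\vec q$. The norms along the segment are then the norms of an analytic family $T_z$, $0\le\Re z\le1$, with $T_0=T$ and $T_\theta$ compact for $\theta>0$. The main step shows that a high order difference of $t\mapsto T_{it}$ tends to zero in norm at $t=0$. For this we test $T$ on bounded, slowly varying perturbations of the weights, in the spirit of the theory of band-dominated operators \cite{RRS}. The perturbations must keep the product of the $m+1$ weights equal to one, which is where (H1)--(H3) enter. Subharmonicity then exhibits $T$ as a norm limit of compact operators.

Section \ref{sec:pre} collects the facts on weights. Section \ref{sec:int} contains the interpolation results, including the passage to the end point. The theorems above are proved in Section \ref{sec:ext}, and Section \ref{sec:app} is devoted to particular bases.

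\section{Preliminaries}\label{sec:pre}

Throughout, $\B$ is a Muckenhoupt basis. We identify a point with the pair $(a,\omega)$, where $a=(a_j)_{j=1}^{m+1}$ and $\omega=(\omega_j)_{j=1}^{m+1}$. A vector $a\in[0,\infty)^{m+1}$ with sum $\kappa$ is admissible exactly when $a_j<1/r_j$ for $j\le m$ and $a_{m+1}>\gamma-1/r'_{m+1}$. Admissibility is not used in Lemmas \ref{lem:basic}--\ref{lem:Jones}.

\subsection{Multilinear Muckenhoupt weights}

\begin{lemma}\label{lem:basic}
Let $\bw$ and $\bv$ be points.
\begin{enumerate}
\item[(a)] We have $\mu(E)^\kappa\le\prod_jN_j(E)$ and $N_j(E\cup F)\le2^\kappa(N_j(E)+N_j(F))$. Moreover,
\begin{equation}\label{eq:lower}
\Big(\frac{\mu(E\cap B)}{\mu(B)}\Big)^\kappa\le[\bw]\,\rho_j^\bw(E,B),\qquad 1\le j\le m+1.
\end{equation}
\item[(b)] If $a_j>0$, then $\sigma_j\in A_\infty$.
\item[(c)] If $\bw\ll\bv$ and $a_j^\bw=0$, then $a_j^\bv=0$.
\end{enumerate}
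\end{lemma}

\begin{proof}
The first inequality is H\"older's inequality for $\prod_j\omega_j=1$, and the second is elementary. Applying the first to $E\cap B$ and using $\rho_i\le1$ for $i\ne j$, we get \eqref{eq:lower}. H\"older's inequality also gives $\|\omega_j^{-1}\one_B\|_{L^{1/(\kappa-a_j)}}\le\prod_{i\ne j}N_i(B)$, so that $\sigma_j\in A_{\kappa/a_j}$.

For (c), fix $B$ and take $E\subset B\cap\{\omega_j^\bw>N_j^\bw(B)/2\}$ of small positive measure. Then $\rho_j^\bw(E,B)\ge1/2$, whereas $\rho_j^\bv(E,B)\to0$ as $\mu(E)\to0$ if $a_j^\bv>0$.
\end{proof}

For $0<\theta<1$, let $[\bu,\bv]_\theta$ have exponent $(1-\theta)a^\bu+\theta a^\bv$ and weights $(\omega_j^\bu)^{1-\theta}(\omega_j^\bv)^\theta$. By H\"older's inequality it is a point, with characteristic at most $[\bu]^{1-\theta}[\bv]^\theta$.

\begin{lemma}\label{lem:mid}
If $\bw\ll\bu$ and $\bw\ll\bv$, then $\bw\ll\bz:=[\bu,\bv]_\theta$.
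\end{lemma}

\begin{proof}
Fix $j$ and $E\subset B$. It suffices to show that, when $\rho_j^\bz(E,B)$ is small, $E$ splits into a set with small $\rho_j^\bu$ and a set with small $\rho_j^\bv$. Let
\[
U=\omega_j^\bu/N_j^\bu(B),\qquad V=\omega_j^\bv/N_j^\bv(B),\qquad Z=U^{1-\theta}V^\theta,
\]
and let $\alpha=a_j^\bu$, $\beta=a_j^\bv$, $c=a_j^\bz$. Since $\|Z\one_B\|_{L^{1/c}}\le1$, we have $\|Z\one_E\|_{L^{1/c}}\le\rho_j^\bz(E,B)$.

If $\alpha,\beta>0$, then $Z^{1/c}\ge\min(U^{1/\alpha},V^{1/\beta})$, and we split $E$ according to which term is smaller. If $\beta=0$ and $\eta>0$, the set $E\cap\{V\le\eta\}$ has $\rho_j^\bv\le\eta$. On the rest of $E$ we have $U^{1-\theta}\le\eta^{-\theta}Z$, so there $(\rho_j^\bu)^{1-\theta}\le\eta^{-\theta}\rho_j^\bz(E,B)$. The case $\alpha=0$ is symmetric.
\end{proof}

\subsection{Factorization and extrapolation of boundedness}
Let $M_\sigma$ be the maximal operator over $\B$ with respect to $\sigma\,d\mu$. The next lemma goes back to Jawerth \cite{Jaw} and P\'erez \cite{Per}.

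\begin{lemma}\label{lem:max}
If $\sigma\in A_\infty$, then $M_\sigma$ is bounded on $L^s(\sigma)$ for all $s>1$.
\end{lemma}

\begin{proof}
We have $\sigma\in A_P$ for all large $P$. Let $B_1,\dots,B_N$ satisfy $\int_{B_k}|f|\sigma>\lambda\sigma(B_k)$. Go through the list, keeping $B_k$ if at least half of its $\mu$-measure lies outside the sets already kept. Let $U$ be the union of the kept sets. Every $B_k$ lies in $\{M\one_U\ge1/2\}$, so $\sigma(\bigcup_kB_k)\lesssim\sigma(U)$. Also,
\[
\lambda\sigma(U)\le2\int_UM(f\sigma)\,d\mu\le2\sigma(U)^{1/P}\|M(f\sigma)\|_{L^{P'}(\sigma^{1-P'})}\lesssim\sigma(U)^{1/P}\|f\|_{L^{P'}(\sigma)}.
\]
Hence $M_\sigma$ is of weak type $(P',P')$ for all large $P$, and we interpolate with $L^\infty$.
\end{proof}

The following lemma uses the factorization algorithm of Coifman, Jones and Rubio de Francia \cite{CJR}, after a change of measure as in \cite{LMO}. The new observation is its last assertion.

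\begin{lemma}\label{lem:Jones}
Let $\bw=(a,\omega)$ be a point, let $i\ne j$ with $a_i,a_j>0$, and let $0<H_0\in L^1(\mu)$. There is $H\in L^1(\mu)$, $H\ge H_0$, with the following property. For $-a_j\le t\le a_i$, let $\bw^t$ arise from $\bw$ by replacing
\[
a_i,\ a_j,\ \omega_i,\ \omega_j\qquad\text{with}\qquad a_i-t,\ a_j+t,\ \omega_iH^{-t},\ \omega_jH^t.
\]
Then $[\bw^t]<\infty$. If $-a_j<t<a_i$, then $\bw\ll\bw^t$.
\end{lemma}

\begin{proof}
Put $P=(a_i+a_j)/a_i$ and $\nu=(\omega_i\omega_j)^{1/(a_i+a_j)}=\sigma_i^{1/P}\sigma_j^{1/P'}$. By H\"older's inequality, $\mu(B)^\kappa\le\nu(B)^{a_i+a_j}\prod_{l\ne i,j}N_l(B)$, and therefore $\sigma_i(B)\sigma_j(B)^{P-1}\lesssim\nu(B)^P$. As in Lerner's argument \cite{Ler}, we write the $\nu$-average of $g\ge0$ over $B$ as $\sigma_j(B)/\nu(B)$ times the $\sigma_j$-average of $g\nu/\sigma_j$, and obtain
\begin{equation}\label{eq:Lerner}
(M_\nu g)^{P-1}\lesssim M_{\sigma_i}\Big(\big(M_{\sigma_j}(g\nu/\sigma_j)\big)^{P-1}\nu/\sigma_i\Big).
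\end{equation}
Note that $(\nu/\sigma_i)^{P'}\sigma_i=\sigma_j$ and $(\nu/\sigma_j)^P\sigma_j=\sigma_i$. So Lemma \ref{lem:max} shows that $M_\nu$ is bounded on $L^P(\sigma_i)$. By symmetry it is bounded on $L^{P'}(\sigma_j)$. Hence the sublinear operator
\[
Sh=\Big(\sigma_i^{1/P}M_\nu\big(|h|^{P'}\sigma_i^{-1/P}\big)\Big)^{1/P'}+\Big(\sigma_j^{1/P'}M_\nu\big(|h|^{P}\sigma_j^{-1/P'}\big)\Big)^{1/P}
\]
is bounded on $L^{PP'}(\mu)$. Let $h=\sum_{k\ge0}(2\|S\|)^{-k}S^k(H_0^{1/(PP')})$ and $H=h^{PP'}$. Then $H_0\le H\in L^1$ and $Sh\lesssim h$. Thus
\[
G_i=(H/\sigma_i)^{1/P}\qquad\text{and}\qquad G_j=(H/\sigma_j)^{1/P'}
\]
satisfy $M_\nu G_i\lesssim G_i$, $M_\nu G_j\lesssim G_j$ and $H=\nu G_iG_j$.

With $\alpha=a_i-t$ and $\beta=a_j+t$, we have
\[
\omega_iH^{-t}=(\nu G_j)^\alpha G_i^{-\beta},\qquad\omega_jH^t=(\nu G_i)^\beta G_j^{-\alpha}.
\]
Fix $B$, and let $g_i=\essinf_BG_i$ and $g_j=\essinf_BG_j$. Then
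\begin{equation}\label{eq:Nt}
N_i^{\bw^t}(B)\lesssim\nu(B)^\alpha g_j^\alpha g_i^{-\beta},\qquad N_j^{\bw^t}(B)\lesssim\nu(B)^\beta g_i^\beta g_j^{-\alpha}.
\end{equation}
The product of the right sides is $\nu(B)^{a_i+a_j}\le N_i(B)N_j(B)$, so $[\bw^t]<\infty$. By H\"older's inequality the product of the left sides is at least $\nu(B)^{a_i+a_j}$. So both inequalities in \eqref{eq:Nt} can be reversed.

Now let $\alpha,\beta>0$. Put $y=G_i/g_i\ge1$ and $d\lambda=\nu G_j\,d\mu/(\nu(B)g_j)$ on $B$, so that $\lambda(B)\lesssim1$. For $E\subset B$ we get $\rho_i^{\bw^t}(E,B)^{1/\alpha}\simeq\int_Ey^{-\beta/\alpha}\,d\lambda$. The case $t=0$ is included, so for every $R>1$,
\[
\rho_i^\bw(E,B)^{1/a_i}\lesssim\int_Ey^{-a_j/a_i}\,d\lambda\lesssim R^{-a_j/a_i}+R^{\beta/\alpha}\rho_i^{\bw^t}(E,B)^{1/\alpha}.
\]
The index $j$ is symmetric and the other indices are unchanged. Hence $\bw\ll\bw^t$.
\end{proof}

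A \emph{move} replaces $a$ with $a+t(e_j-e_i)$, where $a_i,a_j>0$ and $0<t\le a_i$. Suppose that two admissible vectors satisfy
\begin{equation}\label{eq:face}
a_j=0\ \Longrightarrow\ a_j'=0\qquad(1\le j\le m+1).
\end{equation}
Then $a'$ is reached from $a$ by finitely many moves, each taking mass from a coordinate that is too large to one that is too small. The intermediate vectors lie coordinatewise between $a$ and $a'$, so they are admissible. If $a$ and $a'$ have the same zeros, then $t<a_i$ in each move.

The next statement is the extrapolation theorem of \cite{LMO,Nie,COY} in the form we need. We include a proof because the basis is general and the bounds are not assumed to be uniform.

\begin{proposition}\label{prop:bdd}
Let $a,a'$ be admissible and satisfy \eqref{eq:face}. If $T$ is bounded at all points with exponent $a'$, then it is bounded at all points with exponent $a$.
\end{proposition}

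\begin{proof}
We may assume that $a'=a+t(e_j-e_i)$ is a single move. Suppose that $T$ is unbounded at $\bw=(a,\omega)$. Then there are $\vec f^{\,n}\in\D^m$ and $0\le g_n\le|T\vec f^{\,n}|$ such that $F_{l,n}=|f_l^n|w_l$ has norm one in $L^{p_l}$ and $F_n=n^{-n}g_nw$ has norm one in $L^{p_*}$. Apply Lemma \ref{lem:Jones} with
\[
H_0\ge\sum_n2^{-n}\Big(F_n^{p_*}+\sum_{l\le m}F_{l,n}^{p_l}\Big),
\]
and let $s_l$ and $s_*$ be the Lebesgue exponents at $\bw^t$.

If $i\le m$, H\"older's inequality gives $\|F_{i,n}H^t\|_{s_i}\le\|H\|_1^t$. If $i=m+1$, it gives $\|F_nH^{-t}\|_{s_*}\ge\|H\|_1^{-t}$. If $j\le m$, the bound $H\ge2^{-n}F_{j,n}^{p_j}$ gives $\|F_{j,n}H^{-t}\|_{s_j}\le2^{nt}$. If $j=m+1$, the bound $H\ge2^{-n}F_n^{p_*}$ gives $\|F_nH^t\|_{s_*}\ge2^{-nt}$. Altogether $n^n\le2^{nt}\|H\|_1^t\|T\|_{\bw^t}$ for all $n$, which is impossible.
\end{proof}

\section{Interpolation for multilinear operators}\label{sec:int}

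We use the following multilinear Stein--Weiss theorem \cite[Theorem 3.1]{COY}. Let an $m$-linear operator, acting on simple functions, have norms $M_0$ and $M_1$ between two tuples of weighted Lebesgue spaces over arbitrary measure spaces, with input exponents in $[1,\infty)$ and output exponents in $(0,\infty)$. Then its norm on the intermediate tuple is at most $M_0^{1-\theta}M_1^\theta$. In particular, if $T$ is bounded at $\bu$, $\bv$ and $\bz=[\bu,\bv]_\theta$, then
\begin{equation}\label{eq:RT}
\|T\|_\bz\le\|T\|_\bu^{1-\theta}\|T\|_\bv^\theta.
\end{equation}

\subsection{Inner points of a segment}
The following theorem of Krasnosel'ski\u{\i} type is proved in \cite{COY} for $A_\infty$ weights on $\R^n$. We adapt the use of differences made there to a space without translations.

\begin{proposition}\label{prop:inner}
Let $T$ be bounded at $\bu$ and at $\bz=[\bu,\bv]_\theta$, where $0<\theta<1$, and compact at $\bv$. Then $T$ is compact at $\bz$.
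\end{proposition}

\begin{proof}
Choose $s\in(0,1]$ below the three output exponents. Choose a probability measure $\PP$, equivalent to $\mu$, whose density is dominated by a multiple of each of the three output densities. The three output spaces then embed in $L^s(\PP)$. Let $\mathcal G_\bv$ and $\mathcal G_\bz$ be the images of the unit balls at $\bv$ and $\bz$.

By compactness, $\|\one_ET\|_\bv\to0$ as $\PP(E)\to0$. By \eqref{eq:RT}, the same is true at $\bz$. In view of Vitali's convergence theorem, it remains to show that $\mathcal G_\bz$ is totally bounded in $L^s(\PP)$.

Given $\eps>0$, take a finite $\eps$-net of simple functions for $\mathcal G_\bv$ in $L^s(\PP)$. Let $\mathcal P$ be a finite partition into sets of positive measure on which these functions are constant. On $X\times X$ put
\[
\widetilde\PP=\sum_{F\in\mathcal P}\frac{\PP|_F\otimes\PP|_F}{\PP(F)},\qquad\partial g(x,y)=g(x)-g(y).
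\]
The map $\partial:L^s(\PP)\to L^s(\widetilde\PP)$ has norm at most $2^{1/s}$ and annihilates the net. So $\|\partial g\|_{L^s(\widetilde\PP)}\lesssim\eps$ on $\mathcal G_\bv$. Interpolating the operator $\partial T$, we get $\|\partial g\|_{L^s(\widetilde\PP)}\lesssim\eps^\theta$ on $\mathcal G_\bz$.

For such $g$, Fubini's theorem gives points $y_F\in F$ with $\|g-\sum_Fg(y_F)\one_F\|_{L^s(\PP)}\lesssim\eps^\theta$. Thus the bounded set $\mathcal G_\bz$ lies within $C\eps^\theta$ of a finite-dimensional space, with $C$ independent of $\eps$.
\end{proof}

\subsection{The end point of a segment}

\begin{proposition}\label{prop:end}
Let $\bw\ll\bv$ have the same exponent, and assume one of \textup{(H1)--(H3)}. If $T$ is bounded at all points with this exponent and compact at $\bv$, then it is compact at $\bw$.
\end{proposition}

These hypotheses stay in force until the end of the section, and $\omega_j,N_j,\rho_j$ refer to $\bw$. An index that is regular for $\bv$ is regular for $\bw$, so (H3) provides a regular index for $\bw$. Put
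\[
b_j=\log\frac{\omega_j^\bv}{\omega_j},\qquad c_j(B)=\log\frac{N_j^\bv(B)}{N_j(B)}.
\]
Lemma \ref{lem:basic}(a) gives $\sum_jb_j=0$, $|\sum_jc_j(B)|\le C$, and
\begin{equation}\label{eq:slow}
|c_j(B)-c_j(B')|\le C+\kappa\log\frac{\mu(B')}{\mu(B)}\qquad\text{if }B\subset B'.
\end{equation}
The set $\{b_j>c_j(B)+R\}$ has $\rho_j(\cdot,B)\le e^{-R}$. The set $\{b_j<c_j(B)-R\}$ has $\rho_j^\bv(\cdot,B)\le e^{-R}$. Hence contiguity yields
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\sup_B\rho_j\big(\{|b_j-c_j(B)|>R\},B\big)=0,
\end{equation}
and then \eqref{eq:lower} yields
\begin{equation}\label{eq:tightmu}
\lim_{R\to\infty}\sup_B\frac{\mu(B\cap\{|b_j-c_j(B)|>R\})}{\mu(B)}=0.
\end{equation}
For engulfing bases we also need a maximal version of \eqref{eq:tight}.

\begin{lemma}\label{lem:maxtight}
Assume \textup{(E1)}. Let $W_j(B,R)$ be the union of all $B'\in\B$ that meet $B$ and satisfy $\mu(B')\le\mu(B)$ and $|c_j(B')-c_j(B)|>R$. Then $\sup_B\rho_j(W_j(B,R),B)\to0$ as $R\to\infty$.
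\end{lemma}

\begin{proof}
Let $Z=B^*\cap\{|b_j-c_j(B^*)|>R/2\}$. Each $B'$ in the union lies in $B^*$. By \eqref{eq:tightmu}, there is a fixed $R_0$ such that $|b_j-c_j(B')|\le R_0$ on at least half of $B'$. By \eqref{eq:slow}, $|c_j(B^*)-c_j(B)|\le C$. So $\mu(B'\cap Z)\ge\mu(B')/2$ when $R$ is large.

It follows that $N_j(W_j(B,R))\lesssim N_j(Z)$. If $a_j>0$, this is because $W_j(B,R)\subset\{M\one_Z\ge1/2\}$ and $\sigma_j\in A_\infty$. If $a_j=0$, apply \eqref{eq:lower} to each $B'$. Finally, $N_j(Z)=\rho_j(Z,B^*)N_j(B^*)\lesssim\rho_j(Z,B^*)N_j(B)$ by \eqref{eq:lower}, and \eqref{eq:tight} applies.
\end{proof}

Let $\T$ be the unit circle. Fix closed arcs $I_1,\dots,I_{m+1}\subset\T$ with $1\notin I_1\cdots I_{m+1}$, and put
\[
E_j^t=\{x:e^{itb_j(x)}\in I_j\},\qquad\Delta=\Big\{y\in[-m,m]^{m+1}:\sum_jy_j=1\Big\}.
\]
Since $\sum_jb_j=0$, the sets $E_j^t$ have no common point. Fix also a probability measure $\PP$ equivalent to $\mu$. The next lemma constructs the perturbations of the weights.

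\begin{lemma}\label{lem:pi}
For small $t\ne0$ there are measurable maps $\pi^t:X\to\Delta$ and vectors $\pi^t(B),\bar\pi^t\in\Delta$ such that:
\begin{itemize}
\item[(P1)] $\pi_j^t\le0$ on $E_j^t$;
\item[(P2)] $\sup_B\rho_j(\{\pi_j^t<\pi_j^t(B)-\eps\},B)\to0$ as $t\to0$, for every $\eps>0$ and every $j$;
\item[(P3)] $\pi^t-\bar\pi^t\to0$ in $\PP$-measure as $t\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose Lipschitz functions $\Psi_j:\T\to[0,1]$, equal to $1$ on $I_j$ and supported in slightly larger closed arcs whose product still omits $1$. Omitting $t$ from the notation, put
\[
\psi_j(x)=\Psi_j(e^{itb_j(x)}),\qquad\psi_j(B)=\Psi_j(e^{itc_j(B)}).
\]
Then $\min_j\psi_j(x)=0$ for all $x$. For small $t$, also $\min_j\psi_j(B)=0$ for all $B$.

\emph{Cases \textup{(H1)} and \textup{(H3)}.} Let $k=2$ under (H1), and let $k$ be a regular index under (H3). For each $j\ne k$, \eqref{eq:tight} remains true with $\rho_k$ in place of $\rho_j$. Under (H1) this is because $|b_1-c_1(B)|\le|b_2-c_2(B)|+C$. Under (H3) it follows from \eqref{eq:tightmu}. Both on $X$ and on $\B$, define
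\[
\pi_j=1-\psi_j\quad(j\ne k),\qquad\pi_k=1-\sum_{j\ne k}\pi_j.
\]
For $j\ne k$, (P1) is clear. On $E_k^t$ some $\psi_j$ with $j\ne k$ vanishes, so $\pi_k\le0$ there. The bound $|\psi_j(x)-\psi_j(B)|\lesssim|t|\,|b_j(x)-c_j(B)|$ gives (P2). As $t\to0$, $\pi^t$ converges pointwise to a constant vector, which gives (P3).

\emph{Case \textup{(H2)}.} We imitate the ``least recently used'' rule of paging algorithms. Passing from large sets to small ones, we give the unit mass to the index $j$ for which $\psi_j$ was large least recently, and we randomize to make this rule stable. For $0\le\lambda\le1$, with $\inf\emptyset=\infty$, let
\begin{align*}
\tau_j(B,\lambda)&=\inf\{\mu(B'):B\subset B'\in\B,\ \psi_j(B')>\lambda\},\\
\tau_j(x,\lambda)&=\inf\{\mu(B'):x\in B'\in\B,\ \psi_j(B')>\lambda\}\qquad(x\notin E_j^t),
\end{align*}
and let $\tau_j(x,\lambda)=-1$ for $x\in E_j^t$. Put $\Theta=|t|^{-1/2}$. Let $\lambda_i,\vartheta_i$, $1\le i\le m+1$, be independent and uniformly distributed on $[0,1]$. For $y\in X$ or $y\in\B$, set
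\[
\xi_i(y)=e^{\Theta\vartheta_i}\tau_i(y,\lambda_i).
\]
Say that $j$ \emph{wins at $y$} if it is the least index at which $\xi_i(y)$ is maximal, and let $\pi_j(y)$ be the probability of this event. If $x\in E_j^t$, then $\xi_j(x)<0\le\xi_i(x)$ for some $i$. This proves (P1).

Fix $j$ and $B$. Let $x\in B$ lie outside $W_j(B,\Theta)$ and satisfy $|b_j(x)-c_j(B)|\le\Theta$. By \eqref{eq:tight} and Lemma \ref{lem:maxtight}, the excluded set has $\rho_j(\cdot,B)\to0$ uniformly in $B$. Put $\delta=C_1|t|^{1/2}$ and $\delta'=\Theta^{-1}\log D$. If the constant $C_1$ is large and $t$ is small, then:
\begin{itemize}
\item[(1)] $|\psi_j(x)-\psi_j(B)|\le\delta$, and $|\psi_j(B')-\psi_j(B)|\le\delta$ whenever $x\in B'$ and $\mu(B')\le\mu(B)$;
\item[(2)] $|\psi_i(B_1)-\psi_i(B_2)|\le\delta$ for all $i$ whenever $B_1\subset B_2$ and $\mu(B_2)\le e^{2\Theta}\mu(B_1)$, by \eqref{eq:slow}.
\end{itemize}

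Suppose first that $\lambda_j<\psi_j(B)$. Then $\xi_j(B)\le e^\Theta\mu(B)$. Take $i$ with $\psi_i(B)=0$. If $\lambda_i\ge\delta$, then (2) gives $\xi_i(B)\ge e^{2\Theta}\mu(B)$. So the event that $j$ wins at $B$ and $\lambda_j<\psi_j(B)$ has probability at most $\delta$.

Suppose next that $\psi_j(B)<\lambda_j\le1-\delta$. By (1), $x\notin E_j^t$, and every $B'\ni x$ with $\psi_j(B')>\lambda_j+\delta$ has $\mu(B')>\mu(B)$. For such $B'$ we have $B\subset(B')^*$, and $\psi_j((B')^*)>\lambda_j$ by (2). Therefore
\[
\tau_j(B,\lambda_j)\le D\,\tau_j(x,\lambda_j+\delta).
\]
For $i\ne j$ we have $\tau_i(x,\lambda_i)\le\tau_i(B,\lambda_i)$, since $x\in B$. Hence, if $j$ wins at $B$ and $\vartheta_j\le1-\delta'$, then $j$ wins at $x$ after $(\lambda_j,\vartheta_j)$ is translated by $(\delta,\delta')$. Translation preserves measure, so
\[
\pi_j(x)\ge\pi_j(B)-2\delta-\delta'.
\]
This proves (P2).

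By (P2) and \eqref{eq:lower}, and because all our vectors have sum one, $\pi^t-\pi^t(B)\to0$ in measure on each fixed $B$. Fix $B_0\in\B$ and put $\bar\pi^t=\pi^t(B_0)$. Given $B$, (E2) provides $B_1\supset B\cup B_0$. Then $\pi^t(B_1)-\bar\pi^t\to0$, so $\pi^t-\bar\pi^t\to0$ in measure on $B$. This gives (P3).
\end{proof}

If $\phi=(\phi_j)$ is a tuple of real functions with sum zero, we write $\bw e^\phi$ for the pair $(a,(\omega_je^{\phi_j})_j)$.

\begin{lemma}\label{lem:block}
Let $S_t\vec f=\one_{E_{m+1}^t}T(\one_{E_1^t}f_1,\dots,\one_{E_m^t}f_m)$. Then $\|S_t\|_\bw\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
Put $\varphi^t=\bar\pi^t-\pi^t$. Then $\sum_j\varphi_j^t=0$, $|\varphi_j^t|\le2m$, and $\varphi_j^t\ge\bar\pi_j^t$ on $E_j^t$. Fix $L\ge1$ and use (P2) with $\eps=1/L$. Uniformly in $B$, as $t\to0$,
\[
\|\omega_je^{L\varphi_j^t}\one_B\|_{L^{1/a_j}}\le2^\kappa e^{L(\bar\pi_j^t-\pi_j^t(B))}\big(e+e^{2mL}o(1)\big)N_j(B).
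\]
The numbers $\bar\pi_j^t-\pi_j^t(B)$ have sum zero. So there is $t(L)>0$ such that
\begin{equation}\label{eq:K1}
[\bw e^{L\varphi^t}]\le K_1:=(3\cdot2^\kappa)^{m+1}[\bw]\qquad\text{for }0<|t|\le t(L).
\end{equation}
Note that $K_1$ does not depend on $L$.

Suppose that $\|S_t\|_\bw>\delta>0$ for arbitrarily small $t$. We combine infinitely many of these perturbations into one weight. Fix $L_k\ge1$ such that
\[
\Gamma_k:=L_k-(m+1)\Big(2m\sum_{l<k}L_l+1\Big)\to\infty,
\]
and let $\eps_0=1$. At step $k\ge1$, use (P3) to choose $t_k$ with $0<|t_k|\le t(2^kL_k)$ and $\|S_{t_k}\|_\bw>\delta$, such that
\[
Z_k=\{L_k\max_j|\varphi_j^{t_k}|>2^{-k}\}\qquad\text{satisfies}\qquad\PP(Z_k)\le\eps_{k-1}.
\]
Choose $f_j^k\in\D$ supported in $E_j^{t_k}$, in the unit balls at $\bw$, with $\|w\,S_{t_k}\vec f^{\,k}\|_{p_*}>\delta$. By absolute continuity and the boundedness of $T$ at $\bw$, there is $0<\eps_k\le\eps_{k-1}/2$ such that
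\begin{equation}\label{eq:stable}
\big\|w\,\one_{E_{m+1}^{t_k}\setminus Z}\,T(\one_{X\setminus Z}f_1^k,\dots,\one_{X\setminus Z}f_m^k)\big\|_{p_*}>\delta\qquad\text{whenever }\PP(Z)\le2\eps_k.
\end{equation}

The series $\phi=\sum_kL_k\varphi^{t_k}$ converges a.e.\ by the Borel--Cantelli lemma. Its partial sums are convex combinations of $0$ and the tuples $2^kL_k\varphi^{t_k}$. By \eqref{eq:K1}, H\"older's inequality and Fatou's lemma, $[\bw e^\phi]\le K_1$. So $T$ is bounded at $\bw e^\phi$.

The set $Z=\bigcup_{l>k}Z_l$ has $\PP(Z)\le2\eps_k$. On $E_j^{t_k}\setminus Z$ we have
\[
\phi_j\ge L_k\bar\pi_j^{t_k}-2m\sum_{l<k}L_l-1,
\]
and these $m+1$ lower bounds add up to $\Gamma_k$. Hence the left side of \eqref{eq:stable} is at most $e^{-\Gamma_k}\|T\|_{\bw e^\phi}$. For large $k$ this is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:end}}]
Write $b=(b_j)_j$. For $0\le\Re z\le1$ let
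\[
T_z\vec f=e^{zb_{m+1}}T(e^{zb_1}f_1,\dots,e^{zb_m}f_m).
\]
This is defined first on the dense class of $f_j\in\D\cap L^{p_j}(w_j^{p_j})$ on whose supports $b$ is bounded. Up to isometries, $T_z$ at $\bw$ is $T$ at $\bw e^{(\Re z)b}$, and $\bw e^{\theta b}=[\bw,\bv]_\theta$. So $\|T_z\|_\bw$ is uniformly bounded by \eqref{eq:RT}. By Proposition \ref{prop:inner}, $T_\theta$ is compact at $\bw$ for $0<\theta\le1$.

Let $s=\min(1,p_*)$, fix an integer $k\ge1/s$, and put
\[
F(z)=\sum_{l=0}^k(-1)^l\binom klT_{lz},\qquad0\le\Re z\le1/k.
\]
Since $T-F(\theta)$ is compact at $\bw$ for $\theta>0$, it suffices to prove that $\|F(\theta)\|_\bw\to0$ as $\theta\downarrow0$.

\emph{Step 1: $\|F(it)\|_\bw\to0$ as $t\to0$.} For $\Phi\in C^\infty(\T^{m+1})$, let $\|\Phi\|=(\sum_n|\widehat\Phi(n)|^s)^{1/s}$. For an operator $S$ bounded at $\bw$, let
\[
S^{\Phi}\vec f=\sum_{n\in\mathbb Z^{m+1}}\widehat\Phi(n)\,e^{itn_{m+1}b_{m+1}}S(e^{itn_1b_1}f_1,\dots,e^{itn_mb_m}f_m).
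\]
Since $\|\cdot\|_\bw^s$ is subadditive, $\|S^\Phi\|_\bw\le\|\Phi\|\,\|S\|_\bw$. Also $S^{\Phi\Phi'}=(S^{\Phi'})^\Phi$. If $\Phi=\chi_1\otimes\dots\otimes\chi_{m+1}$, then $S^\Phi$ is obtained by multiplying the inputs and the output of $S$ by the functions $\chi_j(e^{itb_j})$.

Suppose that $\Phi$ vanishes near $G=\{\zeta\in\T^{m+1}:\zeta_1\cdots\zeta_{m+1}=1\}$. A fine partition of unity on $\T$ writes $\Phi$ as a finite sum of terms $\Phi\cdot(\chi_1\otimes\dots\otimes\chi_{m+1})$, where $0\le\chi_j\le\one_{I_j}$ and the box $I_1\times\dots\times I_{m+1}$ misses $G$. Each term contributes an operator of norm at most $\|\Phi\|\,\|S_t\|_\bw$. By Lemma \ref{lem:block}, $\|T^\Phi\|_\bw\to0$ as $t\to0$.

Now $F(it)=T^{\Phi_0}$ with $\Phi_0(\zeta)=(1-e^{iy})^k$, where $\zeta_1\cdots\zeta_{m+1}=e^{iy}$ and $|y|\le\pi$. Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$, and let $\Phi_\eps=\chi(y/\eps)\Phi_0$. The Fourier coefficients of $\Phi_\eps$ vanish off the diagonal. At $(l,\dots,l)$ they are $O_N(\eps^{k+1}(1+\eps|l|)^{-N})$ for every $N$, by integration by parts. Thus $\|\Phi_\eps\|^s\lesssim\eps^{(k+1)s-1}\le\eps^s$. Since $\Phi_0-\Phi_\eps$ vanishes near $G$, we get $\limsup_{t\to0}\|F(it)\|_\bw\lesssim\eps$ for all small $\eps$.

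\emph{Step 2: passing inside the strip.} Let $\vec f$ lie in the unit balls and in the dense class above, and let $Y$ be a set on which $b$ is bounded. Expanding the exponentials, we see that $\one_YF(z)\vec f$ is a locally uniform limit of polynomials in $z$ with coefficients in $L^{p_*}(w^{p_*})$. Hence
\[
h(z)=\int_Y|F(z)\vec f\,|^{p_*}w^{p_*}\,d\mu
\]
is continuous and subharmonic. On the strip it is bounded by a constant $C$ independent of $\vec f$ and $Y$.

Let $\varpi(\theta,\eta)$ be the harmonic measure, seen from $\theta$, of the boundary of the strip with the segment $[-i\eta,i\eta]$ removed. The maximum principle gives $h(\theta)\le\sup_{|t|\le\eta}\|F(it)\|_\bw^{p_*}+C\varpi(\theta,\eta)$. Taking the supremum over $\vec f$ and $Y$, we obtain the same bound for $\|F(\theta)\|_\bw^{p_*}$. For fixed $\eta$, $\varpi(\theta,\eta)\to0$ as $\theta\downarrow0$. We then let $\eta\to0$ and use Step 1.
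\end{proof}

\section{Extrapolation of compactness}\label{sec:ext}

\subsection{Sufficient conditions}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}(a)}]
Let $T$ be bounded at all points with exponent $a'=a^\bv$ and compact at $\bv$. By Lemma \ref{lem:basic}(c), $a=a^\bw$ and $a'$ satisfy \eqref{eq:face}. For small $\eta>0$, the vector $a''=a+\eta(a-a')$ is admissible and has the same zeros as $a$. By Proposition \ref{prop:bdd}, $T$ is bounded at all points with exponent $a$ or $a''$.

Go from $a$ to $a''$ by moves with $t<a_i$, applying Lemma \ref{lem:Jones} at each move. Since $\ll$ is transitive, we obtain a point $\bu$ with exponent $a''$ and $\bw\ll\bu$. For $\theta=\eta/(1+\eta)$, the point $\bz=[\bu,\bv]_\theta$ has exponent $a$. Proposition \ref{prop:inner} shows that $T$ is compact at $\bz$, and Lemma \ref{lem:mid} shows that $\bw\ll\bz$. Under (H3), some index is regular for $\bw$. So in all three cases Proposition \ref{prop:end} applies to $\bw$ and $\bz$, and $T$ is compact at $\bw$.
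\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:all}}]
It suffices to treat one move $a'=a+t(e_j-e_i)$ between admissible vectors, assuming compactness at all points with exponent $a'$. Let $\bw$ have exponent $a$, and let $\bw^t$ be as in Lemma \ref{lem:Jones}. For small $\eta>0$, $\bw^{-\eta}$ is admissible. By Proposition \ref{prop:bdd}, $T$ is bounded at $\bw^{-\eta}$ and at $\bw$. Since $\bw=[\bw^{-\eta},\bw^t]_{\eta/(\eta+t)}$, Proposition \ref{prop:inner} applies.
\end{proof}

\subsection{Necessity of contiguity}
Our examples are direct sums. Let
\begin{equation}\label{eq:rankone}
T_n\vec f=C_n\,h_{m+1,n}\prod_{i=1}^m\int f_ih_{i,n}\,d\mu,\qquad T=\sum_nT_n,
\end{equation}
where for each $i$ the functions $h_{i,n}$, $n\ge1$, have disjoint supports. Since $p_*\ge p$, H\"older's inequality for sums gives $\|T\|_\bu=\sup_n\|T_n\|_\bu$ at every point $\bu$. If $\|T_n\|_\bu\to0$, then $T$ is a norm limit of operators of finite rank, so it is compact at $\bu$. If $\inf_n\|T_n\|_\bu>0$, then the image of the unit balls contains disjointly supported functions with norms bounded below, so $T$ is not compact at $\bu$.

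\begin{lemma}\label{lem:select}
Let $\sigma\in A_\infty$ and $0<\delta<1$. Every sequence in $\B$ has a subsequence $(B_n)$ with one of the following properties:
\begin{enumerate}
\item[(i)] there are disjoint sets $F_n\subset B_n$ with $\sigma(B_n\setminus F_n)\le\delta\sigma(B_n)$;
\item[(ii)] $\sigma(\bigcup_nB_n)<\infty$ and $\inf_n\sigma(B_n)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Select terms successively, requiring that $\sigma(B\cap U)\le\delta\sigma(B)$, where $U$ is the union of the terms already selected. If this never stops, we have (i). Otherwise all later terms lie in $\{M_\sigma\one_U>\delta\}$, which has finite $\sigma$-measure by Lemma \ref{lem:max}. Then either (ii) holds, or a subsequence satisfies $\sum_{l>n}\sigma(B_l)\le\delta\sigma(B_n)$. In the last case take $F_n=B_n\setminus\bigcup_{l>n}B_l$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}(b)}]
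There are an index $j$, a number $\eps>0$ and sets $E_n\subset B_n\in\B$ with $\rho_j^\bv(E_n,B_n)\to0$ and $\rho_j^\bw(E_n,B_n)>\eps$. We claim that, after changing these sets, there are $E_{i,n}\subset B_n$, disjoint in $n$ for each $i$, such that
\begin{equation}\label{eq:sets}
\inf_{i,n}\rho_i^\bw(E_{i,n},B_n)>0,\qquad\rho_j^\bv(E_{j,n},B_n)\to0.
\end{equation}

Suppose first that $a_j^\bw>0$, and let $\sigma=\sigma_j^\bw$. Take $\delta\le\eps^{1/a_j^\bw}/2$ so small that $E\subset B$ and $\sigma(E)\le\delta\sigma(B)$ imply $\mu(E)\le\mu(B)/2$; this is possible by \eqref{eq:lower}. Apply Lemma \ref{lem:select}.

Alternative (ii) cannot occur. If it did, we could choose $\Omega'\subset\Omega=\bigcup_nB_n$ with $\mu(\Omega')<\infty$ and $\sigma(\Omega\setminus\Omega')\le\delta\inf_n\sigma(B_n)$. Then $\mu(B_n)\le2\mu(\Omega')$. By \eqref{eq:lower} for $\bv$, $\mu(E_n)\to0$. As $\sigma\in L^1(\Omega)$, we would get $\sigma(E_n)\to0$, contrary to $\sigma(E_n)\ge2\delta\sigma(B_n)$.

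So (i) holds, and $\mu(F_n)\ge\mu(B_n)/2$. Put $E_{j,n}=E_n\cap F_n$ and $E_{i,n}=F_n$ for $i\ne j$. Then \eqref{eq:sets} follows from \eqref{eq:lower}.

Suppose now that $a_j^\bw=0$, so that $\B$ is divisible. Shrink $E_n$ to a set of positive measure on which $\omega_j^\bw>\eps N_j^\bw(B_n)$. Apply Lemma \ref{lem:select} with $\sigma=1$ and $\delta=1/2$. In case (ii), the measures $\mu(B_n)$ are bounded. Divisibility then gives $B_n'\subset B_n$ with $\mu(E_n\cap B_n')>0$ and
\[
c^{k_n}\mu(B_n)\le\mu(B_n')\le(1-c)^{k_n}\mu(B_n),
\]
for any integers $k_n\ge1$. By \eqref{eq:lower},
\[
\rho_j^\bv(E_n,B_n')\le[\bv]\,c^{-\kappa k_n}\rho_j^\bv(E_n,B_n),
\]
which tends to zero if $k_n\to\infty$ slowly. Replace $B_n$ with $B_n'$ and $E_n$ with $E_n\cap B_n'$. Now $\mu(B_n)\to0$, so a second application of the lemma gives (i).

Thus we may assume (i). Put $E_{i,n}=F_n$ for $i\ne j$. Since $\mu$ has no atoms, we can choose disjoint subsets $E_{j,n}\subset E_n$ of positive measure. Again \eqref{eq:sets} holds.

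Put $d=1/r'_{m+1}-\gamma\ge0$. At every point we have $1/p_i'=1/r_i'+a_i$ for $i\le m$, and $1/p_*=d+a_{m+1}$. In \eqref{eq:rankone} take $C_n=\mu(B_n)^{-\kappa}$. Let $h_{i,n}\ge0$ be supported in $E_{i,n}$, with norm one in $L^{r_i'}$ for $i\le m$ and in $L^{1/d}$ for $i=m+1$. By H\"older's inequality, at every point $\bu$,
\[
\|T_n\|_\bu\le\mu(B_n)^{-\kappa}\prod_{i=1}^{m+1}N_i^\bu(E_{i,n})\le[\bu]\prod_{i=1}^{m+1}\rho_i^\bu(E_{i,n},B_n).
\]
Choose each $h_{i,n}$ so that H\"older's inequality at $\bw$ is sharp up to a factor $2$. Then Lemma \ref{lem:basic}(a) gives $\|T_n\|_\bw\ge2^{-m-1}\prod_i\rho_i^\bw(E_{i,n},B_n)$. By \eqref{eq:sets}, $T$ has the required properties.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:bases}}]
If (iii) holds, then $\bw\ll\bv$ for every $\bv$ by \eqref{eq:lower}, and (H3) holds. So Theorem \ref{thm:main}(a) gives (i), which implies (ii). At the unweighted point, $\rho_j(E,B)=(\mu(E\cap B)/\mu(B))^{a_j}$. So (ii) implies (iii) by Theorem \ref{thm:main}(b).

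If all $A_\infty$ weights are uniformly integrable, then (iii) always holds, by Lemma \ref{lem:basic}(b). Conversely, let $\sigma\in A_P$, $P>1$, fail to be uniformly integrable. Put $\alpha=(a_1+a_2)/P$ and $\beta=a_1+a_2-\alpha$. The pair
\[
\bu=\big((\alpha,\beta,a_3,\dots,a_{m+1}),\ (\sigma^\alpha,\sigma^{-\alpha},1,\dots,1)\big)
\]
has finite characteristic, and the index $1$ is not regular for it. Lemma \ref{lem:Jones} gives a point $\bw$ with exponent $a$ and $\bu\ll\bw$. The index $1$ is not regular for $\bw$ either, so (iii) fails.
\end{proof}

\subsection{A bilinear counterexample}
The idea is that overlapping sets force a weighted bound in which one distant set enters only with the power $2^{-n}$. Contiguity is too weak to survive such powers.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:example}}]
Here $a_1=a_2=a_3=2/3$. A point $\bu$ is a triple of densities with $\sigma_1\sigma_2\sigma_3=1$ and
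\[
K:=[\bu]^{3/2}=\sup_B\mu(B)^{-3}\sigma_1(B)\sigma_2(B)\sigma_3(B)<\infty.
\]
Indices of $\sigma$ are read modulo $3$. The space $X$ is a disjoint union of blocks $X_n$, $n\ge1$, and each block is a finite disjoint union of intervals, called cells. We define triples $\sigma^{(\ell)}$, $\ell=1,2$, which are constant on cells, by giving the masses of the cells. The condition $\sigma_1\sigma_2\sigma_3=1$ says that the three masses of each cell $Y$ have product $\mu(Y)^3$. The points $\bw$ and $\bv$ correspond to $\ell=1$ and $\ell=2$.

Fix $n$, put $s_k=n2^{n+1-k}$, and let $\eps=\eps_n\in(0,1)$ be small. The block $X_n$ has cells $Y_k$ for $1\le k\le n+3$, and cells $Z_k',Z_k''$ for $1\le k\le n$, as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|ccc}
&\mu&\sigma_k^{(\ell)}&\sigma_{k+1}^{(\ell)}&\sigma_{k+2}^{(\ell)}\\\hline
Y_k&\eps^2&e^{-8\ell s_k}&\eps^3e^{3\ell s_k}&\eps^3e^{5\ell s_k}\\
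Z_k'&\eps&e^{-\ell s_k}&\eps^3e^{3\ell s_k}&e^{-2\ell s_k}\\
Z_k''&\eps&e^{-\ell s_k}&e^{-4\ell s_k}&\eps^3e^{5\ell s_k}
\end{array}
\]
There is one more cell $Z_0$, with $\sigma_c^{(\ell)}(Z_0)=\exp(2^n-8s_c)$ for $c=1,2,3$ and $\mu(Z_0)^3=\exp(3\cdot2^n-14s_1)$. The basis consists, in each block, of $B_0=Z_0\cup Y_1\cup Y_2\cup Y_3$ and
\[
B_k'=Z_k'\cup Y_k\cup Y_{k+2}\cup Y_{k+3},\qquad B_k''=Z_k''\cup Y_k\cup Y_{k+1}\cup Y_{k+3}\qquad(1\le k\le n).
\]
Every $x\in X$ lies in at most six of these sets. Bounding $(Mf)^s$ by the sum of the $s$-th powers of the averages shows that this is a Muckenhoupt basis.

Since $s_{k+1}=s_k/2$, the table shows the following when $\eps$ is small enough. In each member $B$, the $Z$-cell has at least as much $\mu$-measure and $\sigma_c^{(\ell)}$-mass as each $Y$-cell. Hence $\bw$ and $\bv$ are points.

Let $B=B_k'$ or $B_k''$. The ratio $R_\ell$ of the $\sigma_c^{(\ell)}$-mass of a cell of $B$ to that of its $Z$-cell has the form $e^{\ell x}$ or $\eps^3e^{\ell x}$, with $x$ independent of $\ell$. So $R_1^2\le R_2$. Summing over the four cells, we get
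\[
\frac{\sigma_c^{(1)}(E)}{\sigma_c^{(1)}(B)}\le4\bigg(\frac{\sigma_c^{(2)}(E)}{\sigma_c^{(2)}(B)}\bigg)^{1/2}\qquad(E\subset B).
\]
For $B=B_0$, the left side is at most $3e^{-2^n}+4\sigma_c^{(2)}(E)/\sigma_c^{(2)}(B_0)$. On any finite number of blocks the two triples are comparable. These three facts give $\bw\ll\bv$.

Now let $\bu$ be any point, and put $\Pi_k=\sigma_k(Y_k)\sigma_{k+1}(Y_{k+1})\sigma_{k+2}(Y_{k+2})$. For $1\le k\le n$ we have the identity
\begin{multline*}
\Pi_{k+1}^2\prod_{c=1}^3\sigma_c(Y_k)=\Pi_k\cdot\big[\sigma_k(Y_{k+3})\,\sigma_{k+1}(Y_k)\,\sigma_{k+2}(Y_{k+2})\big]\\
\cdot\big[\sigma_k(Y_{k+3})\,\sigma_{k+1}(Y_{k+1})\,\sigma_{k+2}(Y_k)\big].
\end{multline*}
Each bracket is at most $K(4\eps)^3$, by the condition on $B_k'$ or $B_k''$. Also $\prod_c\sigma_c(Y_k)\ge\eps^6$, by H\"older's inequality. Thus $\Pi_{k+1}\le64K\,\Pi_k^{1/2}$. The condition on $B_0$ gives $\Pi_1\le64K\exp(3\cdot2^n-14s_1)$. Since $s_1=n2^n$, it follows that
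\[
\Pi_{n+1}\le(64K)^2e^{3-14n}.
\]
For $\sigma^{(\ell)}$, the table gives $\Pi_{n+1}=e^{-14\ell n}$.

Let $Y(c)$ be the cell among $Y_{n+1},Y_{n+2},Y_{n+3}$ whose index is congruent to $c$ modulo $3$, and put
\[
T_n(f_1,f_2)=e^{28n/3}\,\one_{Y(3)}\int_{Y(1)}f_1\,d\mu\int_{Y(2)}f_2\,d\mu.
\]
Then $\|T_n\|_\bu=(e^{14n}\Pi_{n+1})^{2/3}\lesssim[\bu]^2$. In particular $\|T_n\|_\bw=1$ and $\|T_n\|_\bv=e^{-28n/3}$. The sum $T=\sum_nT_n$ is of the form \eqref{eq:rankone} and has the stated properties.
\end{proof}

\begin{remark}\label{rem:local}
Consider operators whose norms are bounded by an increasing function of the characteristic, as in the example. For them Lemma \ref{lem:block} follows at once from \eqref{eq:K1}, so (P3) and (E2) are not needed. Now replace the members of the basis above with disjoint copies carrying the same two triples of weights. The new basis satisfies (E1), so for these operators compactness does pass from $\bv$ to $\bw$. Hence no condition that depends only on the joint distributions of the weights on the individual members of the basis can characterize this bilinear extrapolation over all Muckenhoupt bases.
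\end{remark}

\section{Applications}\label{sec:app}

\subsection{Boundary exponents in Euclidean space}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:cubes}}]
Each cube or rectangle lies in one with rational vertices and at most twice the measure. By \eqref{eq:lower}, passing to this countable basis changes neither the classes nor the relation $\ll$. Both bases are divisible Muckenhoupt bases whose $A_\infty$ weights satisfy a reverse H\"older inequality; see \cite[Chapter IV]{GR}.

Thus every index with $a_j^\bw>0$ is regular for $\bw$. There is such an index because $\kappa>0$, so (H3) holds. By Theorem \ref{thm:main}, compactness extrapolates from $\bv$ to $\bw$ exactly when $\bw\ll\bv$. At a regular index, the implication defining $\ll$ follows from \eqref{eq:lower}. At an index with $a_j^\bw=0$, it forces $a_j^\bv=0$ by the proof of Lemma \ref{lem:basic}(c), and it is then the same as \eqref{eq:bdry}.
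\end{proof}

In particular, let $\vec q$ be any admissible exponent, possibly on the boundary. An operator that is bounded for all $\vec w\in A_{\vec q,\vec r}$ and compact without weights is compact for all $\vec w\in A_{\vec q,\vec r}$.

The direction matters. Take cubes, $m=1$, $\vec r=(1,1)$, $p=q=1$, and $\alpha,\beta\in[0,n)$. By \eqref{eq:bdry}, compactness extrapolates from $L^1(|x|^{-\alpha})$ to $L^1(|x|^{-\beta})$ if and only if $\alpha=0$ or $\beta>0$.

\subsection{Martingales and non-doubling measures}
Every engulfing basis is a Muckenhoupt basis. Indeed, if $\sigma\in A_P$, then $\sigma(B^*)\lesssim\sigma(B)$, so Vitali's covering argument shows that $M_\sigma$ is of weak type $(1,1)$. The same holds for $\sigma^{1-P'}$. Then \eqref{eq:Lerner}, with $\nu=1$, bounds $M$ on $L^P(\sigma)$. Theorem \ref{thm:main} now gives the following.

\begin{theorem}
For every $m$, compactness extrapolates from $\bv$ to $\bw=(\vec p,\vec w)$ if and only if $\bw\ll\bv$, in each of the following cases.
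\begin{enumerate}
\item[(a)] The basis consists of the cells of a refining sequence of countable partitions of a non-atomic probability space into sets of positive measure, starting from the trivial partition, and $\vec r\prec\vec p$.
\item[(b)] The measure $\mu$ is a non-atomic Radon measure on $\R$ with full support, the basis consists of the open intervals of finite measure with rational or infinite end points, and $\vec p$ is any admissible exponent.
\end{enumerate}
\end{theorem}

\begin{proof}
In (a), take $B^*=B$. In (b), obtain $B^*$ by extending $B$ on each side by a measure between $\mu(B)$ and $2\mu(B)$, or to infinity if that side has measure at most $2\mu(B)$. The basis in (b) is divisible, because each interval can be cut at a rational point into two parts that each carry at least a third of its measure.
\end{proof}

No regularity of the filtration and no doubling of the measure is required here.

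\subsection{B\'ekoll\'e--Bonami weights}
Let $\mu$ be area measure on the unit disc. For an arc $I$ of normalized length $|I|$, the Carleson box is $S(I)=\{re^{i\theta}:e^{i\theta}\in I,\ 1-|I|\le r<1\}$. The boxes over arcs with rational end points, together with the disc, form an engulfing basis. Its $A_p$ class is the B\'ekoll\'e--Bonami class $B_p$. Corollary \ref{cor:bases} takes the following form.

\begin{theorem}
Let $1<p,q<\infty$, $v\in B_q$ and $\sigma\in B_p$. Let a linear operator $T$ be bounded on $L^q(u)$ for all $u\in B_q$ and compact on $L^q(v)$. If $\sigma$ and $\sigma^{1-p'}$ are uniformly integrable over Carleson boxes, then $T$ is compact on $L^p(\sigma)$. If one of them is not, there is an operator that is bounded on all these weighted spaces and compact on $L^p$, but not compact on $L^p(\sigma)$.
\end{theorem}

The related extrapolation theorem for Bergman spaces in \cite{SW} assumes reverse H\"older inequalities for $v$, $v^{1-q'}$, $\sigma$ and $\sigma^{1-p'}$. Here nothing is assumed about $v\in B_q$, and the assumption on $\sigma$ is strictly weaker. For example, let $\sigma=1+h$, where $h\ge0$ is integrable, supported in $\{|z|<1/2\}$, and in no $L^{1+\eps}$. Then $\sigma\in B_1$ and both $\sigma$ and $\sigma^{1-p'}$ are uniformly integrable, but $\sigma$ satisfies no reverse H\"older inequality.

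The negative alternative also occurs. Take disjoint arcs $I_k$ and sets $E_k\subset S(I_k)\cap\{1-|z|>|I_k|/2\}$ with $\mu(E_k)=2^{-k-2}\mu(S(I_k))$. Put $\sigma=1+\sum_k2^k\one_{E_k}$. If $S(I)$ meets $E_k$, then $S(I_k)\subset S(5I)$. Hence $\sigma(S(I))\lesssim\mu(S(I))$, and $\sigma\in B_1$. This weight is not uniformly integrable, since $\sigma(E_k)\simeq\sigma(S(I_k))$. So Theorem A fails for B\'ekoll\'e--Bonami weights.

\end{document}
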